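\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}

\title[Compact type clutching]{On the sufficiency of compact type clutching
for computing spin stratum classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

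\begin{abstract}
Wong's implemented algorithm for the classes of spin components of strata of
differentials assumes that, for $g\geq1$ and $n\geq3$, a class in
$H^k(\Mb_{g,n};\Q)$ with $k\leq 2g-3+n$ is determined by its pullbacks to the
boundary divisors of compact type. We prove this assumption for $g\leq 2$ and
all $n$. In every higher genus we prove it for $k\leq g+n-1$.

As an application, the algorithm needs the assumption only when $3\leq n\leq g$,
which leaves finitely many cases in each genus. The full range
$k\leq 2g-3+n$ remains open for $g\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu=(m_1,\dots,m_n)$ be a tuple of even integers with sum $2g-2$. The locus
$\mathcal H_g(\mu)\subset\mathcal M_{g,n}$ of pointed curves on which
$\sum m_ip_i$ is a canonical divisor splits into an even and an odd part,
according to the parity of $h^0(\sum\frac{m_i}{2}p_i)$. The
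\emph{spin stratum class}
\[
 [\Hb_g(\mu)]^{\spin}=[\Hb_g(\mu)^+]-[\Hb_g(\mu)^-]\in H^*(\Mb_{g,n};\Q)
\]
has degree $2g-2$ if all $m_i\geq0$, and degree $2g$ otherwise.

Wong \cite[Theorem 1.4]{Wong} showed that these classes can be computed
recursively from their pullbacks under the clutching maps
$\xi_\Gamma\colon\Mb_\Gamma\to\Mb_{g,n}$ of the one-edge stable graphs. The
self-loop graph $\Gamma_0$ is the difficult one, because each use of it creates
a pair of simple poles. The implemented algorithm therefore omits $\Gamma_0$
whenever $n\geq3$. The information lost in this way is
\[
 K^k_{g,n}=\ker\Big(H^k(\Mb_{g,n};\Q)\longrightarrow
 \bigoplus_{\Gamma\neq\Gamma_0}H^k(\Mb_\Gamma;\Q)\Big).
\]
The correctness theorem for the implementation, \cite[Theorem 1.5]{Wong}, has
three hypotheses:
\begin{itemize}
\item[(T)] the spin stratum classes are tautological;
\item[(FZ)] the generalised Faber--Zagier relations are all the tautological
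relations;
\item[(CT)] $K^k_{g,n}=0$ for $g\geq1$, $n\geq3$ and $k\leq 2g-3+n$.
\end{itemize}
Holmes, Politopoulos and Sauvaget \cite{HPS} have proved (T), in the Chow ring
and also for higher order differentials. They do so by giving a different,
unconditional algorithm for the classes. The present paper is about (CT), which
is \cite[Assumption 5.3]{Wong}. It is a statement about $\Mb_{g,n}$ alone. The
evidence given for it in \cite{Wong} is a computer check in the tautological
ring for ten pairs $(g,n)$, all with $g\leq4$ and $n\leq6$.

Two earlier theorems are close to (CT). Arbarello and Cornalba \cite{AC} deduced
from Harer's work \cite{Harer} that pullback to \emph{all} boundary divisors is
injective for $k\leq2g-3+n$. Looijenga \cite{Looijenga} proved that the complex
of separating curves is $(g-3)$-connected. This gives injectivity of the
restriction to the boundary of the open space $\mathcal M_g^{ct}$ in degrees at
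most $g-2$. We use the first theorem but not the second.

\subsection{The outline of the strategy}
By the theorem of Arbarello and Cornalba, a nonzero class in $K^k_{g,n}$ of low
degree is detected by a homology class of curves with a nonseparating node. We
degenerate this homology class as far as possible into a necklace, in which
beads of positive genus alternate with chains of rational curves. The beads are
controlled by induction on the genus and the chains by the WDVV relation.

This leaves one critical degree, in which all beads have genus one. We exclude
it with a vanishing theorem in genus one in which two markings may collide with
the others, together with a relation in $H_4(\Mb_{2,5})$.

\subsection{Main results}
The following theorem concerns the whole cohomology, including classes that are
not tautological.

\begin{thm}\label{thm:main}
We have $K^k_{g,n}=0$ in each of the following cases:
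\begin{enumerate}
\item $g=1$, $n\geq2$ and $k\leq n-1$;
\item $g\geq2$, $k\leq g+n-1$ and $(g,n,k)\neq(2,1,2)$.
\end{enumerate}
In particular, \textup{(CT)} holds in genus one and two for all $n$.
\end{thm}

The exception in (2) is necessary, by Example~\ref{exa:sharp}. In the degrees of
the spin stratum classes the theorem reads as follows.

\begin{cor}\label{cor:degrees}
Let $g\geq1$ and $n\geq3$. A class of degree $2g$ on $\Mb_{g,n}$ is determined
by its compact type clutching pullbacks if $n\geq g+1$. The same holds in degree
$2g-2$ if $n\geq g-1$.
\end{cor}

For $g\geq3$ we do not obtain all of (CT). The $g-2$ degrees
$g+n\leq k\leq2g-3+n$ are not covered, and we know no counterexample there.

\subsection{Applications}
Corollary~\ref{cor:degrees} and \cite{HPS} give the following strengthening of
\cite[Theorem 1.5]{Wong}. We write $\RH^*$ for the tautological ring in
cohomology.

\begin{thm}\label{thm:alg}
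\begin{enumerate}
\item For signatures of genus at most two, of any length, every class returned
by Wong's implemented algorithm is the spin stratum class. No hypothesis is
needed.
\item Assume \textup{(FZ)} and fix $g_0$. Suppose that
$K^k_{g,n}\cap\RH^k(\Mb_{g,n})=0$ in the finitely many cases
\[
 3\leq n\leq g\leq g_0,\qquad k\in\{2g-2,\,2g\}.
\]
Then the algorithm computes the spin stratum class for all signatures of even
type and genus at most $g_0$, of any length.
\end{enumerate}
\end{thm}

For $g_0=3$ the only pair in (2) is $(g,n)=(3,3)$, which is among those checked
in \cite{Wong}. Granting that computation, the hypothesis (CT) can be dropped
from \cite[Theorem 1.5]{Wong} for all $g\leq3$ and all $n$.

\section{Background}

In this section we state the general results that we quote, and then introduce
a notation for gluing homology classes. We work over $\mathbb C$ with rational
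coefficients. Markings may be indexed by any finite set. The divisor of curves
with a rational tail carrying exactly the markings in $I$ is denoted by
$\Delta_{0,I}$, and its class by $\delta_{0,I}$.

\subsection{Vanishing theorems}

\begin{thm}[\cite{AC}, \cite{Harer}]\label{thm:AC}
Let $g\geq1$ and $k\leq2g-3+n$. A class in $H^k(\Mb_{g,n})$ whose pullbacks to
all one-edge graphs, including $\Gamma_0$, vanish is zero.
\end{thm}

The next lemma is applied to smooth projective varieties and to moduli spaces of
stable curves. The coarse spaces of the latter are quotients of smooth
projective varieties by finite groups, so Hodge theory applies to them as usual.

\begin{lm}\label{lm:deligne}
Let $X$ be smooth and projective of dimension $N$. Let $f_i\colon Z_i\to X$ be
finitely many morphisms with $Z_i$ smooth and projective, and let $W$ be the
complement of their images. If $\alpha\in H^k(X)$ satisfies $f_i^*\alpha=0$ for
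all $i$, then $\alpha$ lies in the image of $H^k_c(W)\cong H^{2N-k}(W)^\vee$.
\end{lm}

\begin{proof}
By \cite[Corollaire 8.2.8]{Deligne}, the kernel of
$H^{2N-k}(X)\to H^{2N-k}(W)$ is spanned by the images of the $f_{i*}$. So
$\alpha$ annihilates this kernel, and hence lies in the image of the dual map.
\end{proof}

We also use Artin's vanishing theorem \cite[Expos\'e XIV]{SGA4}. It says that a
constructible sheaf $\mathcal F$ on an affine variety $U$ satisfies
\begin{equation}\label{eq:artin}
 H^j(U,\mathcal F)=0\qquad\text{for } j>\dim\operatorname{supp}\mathcal F.
\end{equation}
The same holds for sheaves of $\Q$-vector spaces on a Deligne--Mumford stack
with affine coarse space, because pushforward to the coarse space is exact.

\subsection{Gluing at two markings}\label{sec:gluing}
Let $S$ be a finite set, nonempty if $g=0$, and let $a,b$ be two further
markings.

\begin{df}
Let $B_g(S)$ be the quotient of $H_*(\Mb_{g,S\sqcup\{a,b\}})$ by the images of
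the maps $\xi_{\Gamma*}$, where $\Gamma$ runs over the one-edge graphs of
compact type with $a$ and $b$ on the same vertex. We put $B_0(\emptyset)=\Q$.
The \emph{defect} of a homogeneous element $w\in B_g(S)$ is
\[
 d(w)=2g+|S|-\deg w.
\]
\end{df}

Gluing the marking $b$ of one curve to the marking $a$ of another defines an
associative product
\[
 B_g(S)\otimes B_{g'}(S')\longrightarrow B_{g+g'}(S\sqcup S'),
\]
with unit in $B_0(\emptyset)$. The defect is additive for this product.
Exchanging $a$ and $b$ defines an involution $w\mapsto\overline w$, which
reverses products up to the Koszul sign.

Now let $\alpha\in K^k_{g,n}$. A separating node with $a$ and $b$ on the same
side is still separating after $a$ is glued to $b$. Hence
\[
 \tau(w)=\langle\xi_{\Gamma_0}^*\alpha,w\rangle
\]
is a well defined linear form on $B_{g-1}(\{1,\dots,n\})$. It satisfies
\begin{equation}\label{eq:trace}
 \tau(ww')=(-1)^{\deg w\deg w'}\tau(w'w),\qquad \tau(\overline w)=\tau(w).
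\end{equation}
If $w$ is homogeneous and $\tau(w)\neq0$, then $d(w)=2g-2+n-k$.

Finally, let $A\in B_1(\emptyset)$ be the class of the curve
$E\to\Mb_{1,\{a,b\}}$ obtained by fixing a smooth elliptic curve $E$ and moving
one of the two markings. The group $H_2(\Mb_{1,\{a,b\}})$ is spanned by this
class and $[\Delta_{0,\{a,b\}}]$. So $A$ spans the part of $B_1(\emptyset)$ of
degree two, and $\overline A=A$.

\section{Chains of rational curves}

In this section we describe the elements of positive defect in genus zero. For
$I\neq\emptyset$ let $e_I\in B_0(I)$ be the fundamental class of
$\Mb_{0,I\sqcup\{a,b\}}$. It has defect $2-|I|$. We abbreviate $e_{\{x\}}$ to
$e_x$, $e_{\{x,y\}}$ to $e_{xy}$, and so on.

By Keel \cite{Keel}, the homology in genus zero is spanned by the classes of
boundary strata. A stratum with an edge that does not separate $a$ from $b$ is
zero in $B_0(S)$. So $B_0(S)$ is spanned by the words $e_{I_1}\cdots e_{I_r}$
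with $S=I_1\sqcup\dots\sqcup I_r$. For distinct $x,y\in S$, the WDVV relation
between the partitions $ax|yb$ and $ab|xy$ gives
\begin{equation}\label{eq:wdvv}
 \sum_{\substack{S=I\sqcup J\\ x\in I,\ y\in J}}e_Ie_J=0.
\end{equation}
The description of chains by words comes from Losev and Manin \cite{LM}. In
their setting the left side of \eqref{eq:wdvv} is symmetric in $x$ and $y$,
rather than zero.

\begin{lm}\label{lm:chain}
\begin{enumerate}
\item Every element of $B_0(S)$ of defect at least two is zero.
\item The part of defect one is zero unless $|S|=2j+1$ is odd. In that case it
is spanned by
\[
 u_S=e_xe_{P_1}\cdots e_{P_j}=(-1)^je_{P_1}\cdots e_{P_j}e_x,
\]
where $S=\{x\}\sqcup P_1\sqcup\dots\sqcup P_j$ and $|P_i|=2$. This element does
not depend on the decomposition, and $\overline{u_S}=(-1)^ju_S$.
\item If $j\geq2$ and $x,y\in S$ are distinct, there is a homogeneous
$c\in B_0(S\setminus\{x,y\})$ such that $u_S=e_x\,c\,e_y=e_y\,c\,e_x$.
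\end{enumerate}
\end{lm}

\begin{proof}
Call a letter $e_I$ a singleton if $|I|=1$. Relation \eqref{eq:wdvv} gives
$e_xe_y=0$. For $|J|\geq2$ and $y\in J$ it gives
\[
 e_xe_J=-e_{(J\setminus\{y\})\cup\{x\}}\,e_y+(\text{words without singletons}).
\]
Thus, modulo words with fewer singletons, a singleton can be moved to the right
until it meets the next one, and then the word is zero. By induction, $B_0(S)$
is spanned by words with at most one singleton. Such a word has defect at most
one. Equality holds exactly when it has one singleton and all its other letters
are pairs. This proves (1) and the spanning statement in (2).

For three markings, \eqref{eq:wdvv} gives $e_xe_{yz}=-e_{xz}e_y=e_ze_{xy}$. So
$e_xe_{yz}$ is symmetric in $x,y,z$, and $e_xe_P=-e_Pe_x$ for every pair $P$.
Moving $e_x$ next to $e_{P_i}$ shows that $u_S$ is unchanged when $x$ is
exchanged with an element of $P_i$. These transpositions generate the symmetric
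group of $S$. This proves the rest of (2).

For four markings $p,q,r,y$, relation \eqref{eq:wdvv} reads
\[
 e_pe_{qry}+e_{pq}e_{ry}+e_{pr}e_{qy}+e_{pqr}e_y=0.
\]
Multiply it on the left by $e_xe_{P_1}\cdots e_{P_{j-2}}$. The first term
vanishes, because $e_x$ can be moved next to $e_p$. The next two terms both
become $u_S$. Hence $u_S=e_x\,c\,e_y$ with
$c=-\frac12e_{P_1}\cdots e_{P_{j-2}}e_{pqr}$. The other equality in (3) follows
from the symmetry of $u_S$.
\end{proof}

\section{Clutching pullbacks in genus one}

In this section we prove Theorem~\ref{thm:main}(1) and a refinement with two
distinguished markings. In both cases we show that the class is detected on a
fixed elliptic curve, where it can be written down.

\subsection{Restriction to a fixed elliptic curve}
Fix a smooth elliptic curve $(E,o)$ and put $V=H^1(E)$. For a finite set $S$ and
$x_1\in S$, let $F_S$ be the fibre of $\Mb_{1,S}\to\Mb_{1,\{x_1\}}$ over
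$(E,o)$. It is a smooth projective variety, and it has a birational morphism
\[
 \rho\colon F_S\longrightarrow E^S/E\cong E^{S\setminus\{x_1\}}.
\]
This is an isomorphism over the locus where no three of the points coincide. Let
$U_S\subset\Mb_{1,S}$ be the complement of the image of $F_S$ and of all the
divisors $\Delta_{0,I}$.

\begin{lm}\label{lm:affine}
The coarse space of $U_S$ is affine of dimension $|S|$.
\end{lm}

\begin{proof}
The class $\kappa_1=12\lambda+\sum\psi_i-\delta$ is ample \cite{Cornalba}. In
genus one we have $\delta_{\mathrm{irr}}=12\lambda$ and
$\psi_i=\lambda+\sum_{I\ni i}\delta_{0,I}$, see \cite{AC}. Hence
\[
 \kappa_1=|S|\,\lambda+\sum_{|I|\geq2}(|I|-1)\,\delta_{0,I}.
\]
The class $\lambda$ is a positive multiple of the class of the image of $F_S$.
So the complement of $U_S$ is the support of an effective ample $\Q$-divisor.
\end{proof}

\begin{lm}\label{lm:sym}
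Let $\gamma\in H^*(E^m)$ vanish on all the divisors $\{z_i=o\}$ and
$\{z_i=z_j\}$. Then $\gamma$ has no component of degree less than $m$, and its
component of degree $m$ lies in $\Sym^mV\subset V^{\otimes m}$.
\end{lm}

\begin{proof}
Vanishing on $\{z_i=o\}$ means that every K\"unneth component has positive
degree in the $i$-th factor. On $V^{\otimes m}$, restriction to $\{z_i=z_j\}$ is
up to sign the contraction of the factors $i$ and $j$ by the cup product. Since
$\dim V=2$, its kernel consists of the tensors symmetric in these two factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\alpha\in K^k_{1,n}$ with $n\geq2$ and $k\leq n-1$, and put
$S=\{1,\dots,n\}$. By Lemma~\ref{lm:deligne}, $\alpha|_{F_S}$ comes from a
compactly supported class on the locus of distinct points. So it equals
$\rho^*\gamma$ for a class $\gamma\in H^k(E^{n-1})$ as in Lemma~\ref{lm:sym}.
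The class $\gamma=\rho_*(\alpha|_{F_S})$ is invariant under the monodromy group
$\SL_2(\Z)$. As $\Sym^{n-1}V$ has no invariants, $\gamma=0$.

By Lemma~\ref{lm:deligne} again, $\alpha$ now comes from $H^{2n-k}(U_S)^\vee$.
This group is zero by Lemma~\ref{lm:affine} and \eqref{eq:artin}, since
$2n-k>n$.
\end{proof}

\subsection{Two distinguished markings}

\begin{df}
For a nonempty finite set $T$, let $Y^k(T)\subset H^k(\Mb_{1,T\sqcup\{a,b\}})$
be the space of classes whose clutching pullback to $\Delta_{0,I}$ vanishes
whenever $|I\cap T|\geq2$ or $I\supset\{a,b\}$.
\end{df}

Thus no condition is imposed for $I=\{x,a\}$ or $I=\{x,b\}$ with $x\in T$. Let
$\iota$ be the involution that exchanges $a$ and $b$.

\begin{prop}\label{prop:Y}
Put $t=|T|$ and let $0\neq\eta\in Y^k(T)$.
\begin{enumerate}
\item If $k\leq t$, then $k=t=2$, and $\eta$ changes sign when the two elements
of $T$ are exchanged.
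\item If $k=t+1$ and $\iota^*\eta=\eta$, then $t=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=F_{T\sqcup\{a,b\}}$.

\emph{Step 1: in both cases $\eta|_F\neq0$.}
Let $p\colon C\to U_T$ be the universal curve, with moving point $a$. Let
$\pi\colon X\to U_T$ be the restriction of the forgetful map
$\Mb_{1,T\sqcup\{a,b\}}\to\Mb_{1,T}$. Put $W=X\setminus\Delta_{0,\{a,b\}}$ and
$q=\pi|_W$. If $\eta|_F=0$, then $\eta$ comes from $H^{2t+4-k}(W)^\vee$ by
Lemma~\ref{lm:deligne}. So it suffices to prove
\begin{equation}\label{eq:W}
 H^m(W)=0\quad\text{for } m\geq t+4,\qquad H^{t+3}(W)^\iota=0.
\end{equation}

The divisor $\Delta_{0,\{a,b\}}\cap X$ is a section of the proper map $X\to C$
that forgets $b$. Hence the first arrow in the Gysin triangle
\[
 Rp_*\Q[-2]\longrightarrow R\pi_*\Q\longrightarrow Rq_*\Q\longrightarrow
\]
has a left inverse, namely integration along the fibres of $X\to C$. We obtain
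exact sequences
\[
 0\longrightarrow R^{i-2}p_*\Q\longrightarrow R^i\pi_*\Q\longrightarrow
 R^iq_*\Q\longrightarrow0,
\]
in which $\iota$ acts trivially on the first term. The stalks of the first two
terms are given by proper base change. This yields three facts.
\begin{itemize}
\item We have $R^iq_*\Q=0$ for $i>4$.
\item The sheaf $R^4q_*\Q$ has support of dimension at most $t-2$. Indeed, over
an irreducible curve the fibre of $\pi$ is a flat family of curves with
irreducible base and irreducible general member. It is therefore irreducible,
and the first two stalks both have dimension one. The reducible curves in $U_T$
have at least two nodes.
\item The sheaf $(R^3q_*\Q)^\iota$ has support of dimension at most $t-1$.
Indeed, over a smooth curve $E'$ the fibre of $\pi$ is the blow-up of
$E'\times E'$ in $t$ points. The $\iota$-invariant part of its $H^3$ has
dimension two, and so does $H^1(E')$.
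\end{itemize}
By Lemma~\ref{lm:affine} and \eqref{eq:artin}, the group $H^j(U_T,R^iq_*\Q)$
vanishes for $i+j\geq t+4$, and its $\iota$-invariant part vanishes for
$i+j=t+3$. The Leray spectral sequence now gives \eqref{eq:W}.

\emph{Step 2: the class $\eta|_F$.}
The map $\rho$ identifies the complement in $F$ of the divisors in the
definition of $Y^k(T)$ with the locus where the points of $T$ are distinct and
$a\neq b$. By Lemma~\ref{lm:deligne}, $\eta|_F=\rho^*\gamma$ for a class
$\gamma$ on $E^{t-1}\times E^2$ that vanishes on the complement of this locus.
Here we have placed one point $x_1\in T$ at $o$. As before, $\gamma$ is
$\SL_2(\Z)$-invariant.

The isogeny $(a,b)\mapsto(a-b,a+b)$ gives a decomposition
\[
 H^*(E^{t-1}\times E^2)=H^*(E^{t-1})\otimes H^*(E_{a-b})\otimes H^*(E_{a+b}).
\]
Since $\gamma$ vanishes on $\{a=b\}$, all its components have degree one or two
in the middle factor. The involution $\iota$ acts by $-1$ on the former and by
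$+1$ on the latter. Lemma~\ref{lm:sym} applies to the first factor.

In case (2) it follows that $\gamma\in\Sym^{t-1}V\otimes H^2(E_{a-b})$. This
space has nonzero invariants only for $t=1$.

In case (1) it follows that $k=t$ and
$\gamma\in\Sym^{t-1}V\otimes H^1(E_{a-b})$. This space has nonzero invariants
only for $t=2$. Write $T=\{x_1,x_2\}$, and let $\sigma$ exchange $x_1$ and
$x_2$. Then $\sigma$ fixes the coordinate $a-b$ and negates the coordinate
$x_2-x_1$, so $\sigma^*\gamma=-\gamma$. Thus $\eta+\sigma^*\eta\in Y^2(T)$
vanishes on $F$, and it is zero by Step 1.
\end{proof}

\section{A relation in genus two}

In this section we prove the one relation involving two elliptic curves that we
need. It comes from the monodromy of a smooth curve of genus two.

\begin{prop}\label{prop:genus2}
In $B_2(\{x,y,z\})$ we have $e_xAe_yAe_z=e_zAe_yAe_x$.
\end{prop}

\begin{proof}
Let $\beta\in H^4(\Mb_{2,\{a,b,x,y,z\}})$ be a class that induces a linear form
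on $B_2(\{x,y,z\})$ and changes sign when $x$ and $z$ are exchanged. It suffices
to show that $\beta(e_xAe_yAe_z)=0$ for every such $\beta$.

Attach elliptic curves $(E_1,o)$ and $(E_2,o)$ to a rational curve carrying the
marking $y$, and smooth both nodes by plumbing. Let $(C,y)$ be a smooth member
of this family. Let $E_i^\circ$ be the complement in $E_i$ of a closed disc
around $o$ that contains the plumbing region. The surfaces $E_1^\circ$ and
$E_2^\circ$ are disjoint open subsets of every member of the family, and
$H^1(C)=H^1(E_1^\circ)\oplus H^1(E_2^\circ)$.

Let $G$ be the fibre of $\Mb_{2,\{a,b,x,y,z\}}\to\Mb_{2,\{y\}}$ over $(C,y)$.
Let $\rho\colon G\to C^4$ be the birational morphism recording $(a,x,b,z)$, and
put $\gamma=\rho_*(\beta|_G)$. The K\"unneth component $\gamma'$ of $\gamma$ in
$H^1(C)^{\otimes4}$ is invariant under $\Sp_4(\Z)$, and hence under $\Sp_4(\Q)$.
Write $\theta_{ij}$ for the $H^1\otimes H^1$ component of the diagonal in the
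factors $i$ and $j$. By the first fundamental theorem of invariant theory,
$\gamma'$ is a combination of $\theta_{ax}\theta_{bz}$, $\theta_{az}\theta_{bx}$
and $\theta_{ab}\theta_{xz}$. Exchanging $x$ and $z$ swaps the first two and
fixes the third. Therefore
\[
 \gamma'=r\,(\theta_{ax}\theta_{bz}-\theta_{az}\theta_{bx})
 \qquad\text{for some } r\in\Q.
\]

Letting the plumbing parameters tend to zero deforms $\rho^{-1}((E_1^\circ)^4)$
into the divisor of curves with an unmarked elliptic tail. So $\beta$ vanishes
on this open subset of $G$. Proper pushforward commutes with restriction to open
sets, so $\gamma$ vanishes on $(E_1^\circ)^4$. Only $\gamma'$ contributes to
this restriction, because $H^2(E_1^\circ)=0$. The restrictions of
$\theta_{ax}\theta_{bz}$ and $\theta_{az}\theta_{bx}$ to
$H^1(E_1^\circ)^{\otimes4}$ are linearly independent. Hence $r=0$.

It follows that $\gamma$ also vanishes on the open set where $a,x\in E_1^\circ$
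and $b,z\in E_2^\circ$. Over this set $\rho$ is an isomorphism, so $\beta$
vanishes there too. Letting the plumbing parameters tend to zero once more gives
\begin{equation}\label{eq:theta}
 \beta(\vartheta_1\,e_y\,\vartheta_2)=0.
\end{equation}
Here $\vartheta_i$ is the image of the class in
$H_2(E_i^\circ\times E_i^\circ)=H_1(E_i)^{\otimes2}$ given by the middle
K\"unneth component of the diagonal of $E_i$.

The fibre of $\Mb_{1,\{a,x,o\}}$ over $(E_1,o)$ is the blow-up of
$E_1\times E_1$ at $(o,o)$. In its homology, $\vartheta_1$ is the total
transform of $[a=x]-[x=o]-[a=o]$. The strict transforms of the first two curves
represent $e_xA$ and $Ae_x$. The strict transform of the third curve and the
exceptional curve lie in boundary divisors with $a$ and $o$ on the same side. So
$\vartheta_1=e_xA-Ae_x$ in $B_1(\{x\})$, and likewise $\vartheta_2=Ae_z-e_zA$.
Since $e_xe_y=e_ye_z=0$, equation \eqref{eq:theta} becomes
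$\beta(e_xAe_yAe_z)=0$.
\end{proof}

\section{Injectivity of compact type clutching pullbacks}

In this section we prove Theorem~\ref{thm:main}(2) by induction on $g$. Let
$g\geq2$, and assume the theorem in all smaller positive genera. Suppose that
\[
 0\neq\alpha\in K^k_{g,n},\qquad k\leq g+n-1.
\]
We must show that $(g,n,k)=(2,1,2)$. Let $\tau$ be the linear form attached to
$\alpha$ in Section~\ref{sec:gluing}. Since $k\leq2g-3+n$,
Theorem~\ref{thm:AC} shows that $\tau\neq0$.

\subsection{Reduction to elliptic beads}

\begin{df}
A \emph{necklace} is an expression
\[
 w_1c_1w_2c_2\cdots w_sc_s\in B_{g-1}(\{1,\dots,n\})
\]
with homogeneous factors $w_i\in B_{g_i}(S_i)$, $g_i\geq1$, and
$c_i\in B_0(M_i)$. The $w_i$ are its \emph{beads}. The sets $S_i$ and $M_i$ may
be empty, and indices are read modulo $s$.
\end{df}

There are necklaces on which $\tau$ is nonzero, for example with $s=1$ and
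$c_1=1$. Among them we choose one such that, in this order of priority,
\begin{itemize}
\item[(N1)] the number $s$ of beads is maximal;
\item[(N2)] $\sum_i\deg w_i$ is minimal;
\item[(N3)] $\sum_i|S_i|$ is minimal.
\end{itemize}
We keep this necklace fixed and put $k_i=\deg w_i$.

\begin{lm}\label{lm:elliptic}
For all $i$ we have $g_i=1$, $k_i=|S_i|+2$ and $d(c_i)=1$. Moreover $s=g-1$ and
$k=g+n-1$.
\end{lm}

\begin{proof}
Replace $w_i$ by a variable homology class of degree $k_i$ and apply $\tau$.
This defines a nonzero class $\beta_i\in H^{k_i}(\Mb_{g_i,S_i\sqcup\{a,b\}})$.
We claim that $\beta_i$ pulls back to zero for every one-edge graph of compact
type. By the K\"unneth formula it suffices to evaluate it on pushforwards of
product classes.
\begin{itemize}
\item If $a$ and $b$ are on the same vertex, these classes are zero in
$B_{g_i}(S_i)$.
\item If they are on different vertices of positive genus, we obtain necklaces
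with $s+1$ beads. On these $\tau$ vanishes by (N1).
\item If they are on different vertices and one has genus zero, we absorb that
factor into the adjacent chain. The degree of the bead does not increase, and
its number of markings decreases. So $\tau$ vanishes by (N2) and (N3).
\end{itemize}
Thus $K^{k_i}_{g_i,|S_i|+2}\neq0$. If $g_i=1$, Theorem~\ref{thm:main}(1) gives
$d(w_i)\leq0$. If $g_i\geq2$, the induction hypothesis gives
$k_i\geq g_i+|S_i|+2$, that is, $d(w_i)\leq g_i-2$. The exceptional triple does
not occur here, because there are at least two markings.

By Lemma~\ref{lm:chain}(1) we have $d(c_i)\leq1$. Therefore
\[
 g-1\leq2g-2+n-k=\sum_i\big(d(w_i)+d(c_i)\big)\leq\sum_ig_i=g-1.
\]
Equality forces $g_i=1$, $d(w_i)=0$ and $d(c_i)=1$ for all $i$.
\end{proof}

By Lemma~\ref{lm:chain}(2), each $|M_i|$ is odd and we may take $c_i=u_{M_i}$.
The next lemma lets us move markings from the chains onto a bead.

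\begin{lm}\label{lm:inY}
Fix $i$ and a nonempty subset $T\subset\{1,\dots,n\}$. Let
\[
 R=c_i'\,w_{i+1}\,c_{i+1}'\cdots w_{i-1}\,c_{i-1}'
 \in B_{g-2}(\{1,\dots,n\}\setminus T),
\]
where the $c_j'$ are arbitrary homogeneous elements of genus zero. For $s=1$
this means $R=c_1'$. Then the class $\eta\in H^{k_i}(\Mb_{1,T\sqcup\{a,b\}})$
defined by $\eta(w)=\tau(wR)$ lies in $Y^{k_i}(T)$.
\end{lm}

\begin{proof}
Let $w$ be the pushforward of a product class from a divisor $\Delta_{0,I}$ in
the definition of $Y^{k_i}(T)$. If $I$ contains both or neither of $a,b$, then
$w=0$ in $B_1(T)$. Otherwise $w=cw'$ or $w=w'c$, where $c\in B_0(I\cap T)$ and
$|I\cap T|\geq2$. If $\deg c=0$, then $d(c)\geq2$, so $c=0$ by
Lemma~\ref{lm:chain}(1). If $\deg c>0$, then $\deg w'<k_i$, so $\tau(wR)=0$ by
\eqref{eq:trace} and (N2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

\begin{proof}[The case $g=2$]
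Here $s=1$. Choose $x\in M_1$ and write $|M_1|=2j+1$. Let $c$ be the average of
the words $e_{P_1}\cdots e_{P_j}$ over all ordered decompositions of
$M_1\setminus\{x\}$ into pairs, with $c=1$ if $j=0$. Then $\overline c=c$, and
$u_{M_1}=e_xc$ by Lemma~\ref{lm:chain}(2).

Put $T=S_1\sqcup\{x\}$ and $\eta(w)=\tau(wc)$. By Lemmas~\ref{lm:elliptic}
and~\ref{lm:inY} we have $\eta\in Y^{|T|+1}(T)$, and $\eta(w_1e_x)\neq0$. By
\eqref{eq:trace},
\[
 \eta(\overline w)=\tau(\overline w\,c)=\tau(\overline c\,w)=\tau(wc)=\eta(w).
\]
Proposition~\ref{prop:Y}(2) gives $|T|=1$. So $S_1=\emptyset$ and $n=|M_1|$ is
odd. We may take $w_1=A$, so that $\tau(Au_{M_1})\neq0$.

If $n=3$, then $\overline{u_{M_1}}=-u_{M_1}$ and $\overline A=A$. So
\eqref{eq:trace} gives $\tau(Au_{M_1})=0$, a contradiction.

If $n\geq5$, write $u_{M_1}=e_xc'e_y=e_yc'e_x$ as in Lemma~\ref{lm:chain}(3).
The class $\eta'(w)=\tau(wc')$ lies in $Y^2(\{x,y\})$ by Lemma~\ref{lm:inY}.
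Proposition~\ref{prop:Y}(1) gives
\[
 \tau(Au_{M_1})=\eta'(e_yAe_x)=-\eta'(e_xAe_y)=-\tau(Au_{M_1}),
\]
again a contradiction. Hence $n=1$ and $k=2$.
\end{proof}

\begin{proof}[The case $g\geq3$]
Here $s\geq2$, so the two chains next to a bead are different. Fix $i$, and
choose $x\in M_{i-1}$ and $y\in M_i$. By Lemma~\ref{lm:chain}(2) we can write
$u_{M_{i-1}}=c\,e_x$ and $u_{M_i}=e_y\,c'$. After a cyclic rotation the necklace
becomes $(e_xw_ie_y)R$, with $R$ as in Lemma~\ref{lm:inY}. We obtain a nonzero
class in $Y^{k_i}(T)$, where $T=S_i\sqcup\{x,y\}$ and $k_i=|T|$. By
Proposition~\ref{prop:Y}(1), $S_i=\emptyset$ and $k_i=2$. So we may take $w_i=A$
for all $i$.

For a permutation $\sigma$ of $\{1,\dots,n\}$ put
\[
 \Phi(\sigma)=\tau\big(A\,u_{\sigma(M_1)}\cdots A\,u_{\sigma(M_s)}\big).
\]
Then $\Phi(\mathrm{id})\neq0$. Lemma~\ref{lm:inY} applies equally to each
relabelled necklace. So the sign statement in Proposition~\ref{prop:Y}(1) gives
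\[
 \Phi(\sigma\circ(x\,y))=-\Phi(\sigma)
 \qquad\text{for all }\sigma,\ i,\ x\in M_{i-1},\ y\in M_i.
\]
These transpositions generate the symmetric group. Hence
$\Phi(\sigma)=\sgn(\sigma)\Phi(\mathrm{id})$. On the other hand, $u_{M_i}$ is
invariant under permutations of $M_i$. So every $M_i$ has exactly one element.

If $s=2$, then $\tau(Ae_xAe_y)=\tau(Ae_yAe_x)$ by \eqref{eq:trace}. If $s\geq3$,
the necklace contains a factor $e_xAe_yAe_z$, which is unchanged by the
transposition $(x\,z)$ according to Proposition~\ref{prop:genus2}. In both cases
$\Phi$ takes the value $\Phi(\mathrm{id})$ on a transposition. This
contradiction completes the proof.
\end{proof}

\section{Consequences for the computation of spin stratum classes}

In this section we deduce Theorem~\ref{thm:alg}. We then show that the self-loop
graph cannot always be omitted when $n\leq2$.

\subsection{Proof of Theorem~\ref{thm:alg}}
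The recursion and the formulas for the clutching pullbacks are those of
\cite[Sections 5 and 6]{Wong}. We only replace the justification for uniqueness
in the linear systems.

\begin{proof}
By Steps 3 and 4 of \cite[Algorithm 6.1]{Wong} and the discussion following it,
a linear system is solved for two kinds of strata. They either have no residue
conditions, or their only poles are one pair of simple poles. In both cases the
unknown class on $\Mb_{g,n}$ has degree $2g-2$ or $2g$. The genus never
increases during the recursion, and the genus zero cases are given explicitly.

For $n\leq2$ all one-edge graphs are used, and the solution in cohomology is
unique by \cite[Proposition 5.1]{Wong}. For $n\geq\max(3,g+1)$ it is unique by
Corollary~\ref{cor:degrees}. The remaining cases are those with $3\leq n\leq g$.

For (1) there are no remaining cases. The implementation computes in the space
of decorated strata modulo the generalised Faber--Zagier relations. These
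relations hold in cohomology by \cite{PPZ}. By induction along the recursion,
any solution it finds therefore maps to a solution of the correct system in
cohomology. By uniqueness this is the spin stratum class.

For (2), hypothesis (FZ) identifies the space in which the implementation
computes with $\RH^*$. By \cite[Theorem 1.1]{HPS} the spin stratum classes are
tautological, so (T) holds. The finitely many assumed vanishings give uniqueness
in $\RH^*$ for $3\leq n\leq g\leq g_0$. Thus every instance of (CT) used in the
proof of \cite[Theorem 1.5]{Wong} is available, for all $n$.
\end{proof}

\subsection{Limits of the result}

\begin{exa}\label{exa:sharp}
The class $\gamma=12\lambda-\delta_{\mathrm{irr}}\in H^2(\Mb_2)$ is nonzero. It
pulls back to zero on $\Mb_{1,1}\times\Mb_{1,1}$, because
$\delta_{\mathrm{irr}}=12\lambda$ on $\Mb_{1,1}$. So its pullback to $\Mb_{2,1}$
is a nonzero element of $K^2_{2,1}$.

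On $\Mb_{2,2}$ the class $\psi_1\gamma$ vanishes on the divisors with two
components of genus one. It also vanishes on $\Delta_{0,\{1,2\}}$, since
$\psi_1$ does. It is nonzero, because forgetting the second marking pushes it
forward to $\gamma$. Hence $K^4_{2,2}\neq0$.

These are the degrees of the classes of $\Hb_2(2)$ and of the meromorphic strata
of genus two with two markings. The second example also shows that the bound
$g+n-1$ cannot be replaced by $g+n$ for all $g,n\geq2$.
\end{exa}

\begin{rem}
To reach the full range of (CT) by this method, one would have to exclude all
necklaces of positive defect. This includes necklaces with a bead of genus at
least two. For such beads we have no analogue of Proposition~\ref{prop:Y}, whose
proof rests on Lemma~\ref{lm:affine}. The first case not covered here is $g=3$
and $k=n+3$.
\end{rem}

\end{document}
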